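# On the local Langlands correspondence mod $p$

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Let $K$ be a finite extension of $\mathbf Q_p$. Khare [Kh] showed that, for $\ell\ne p$, a congruence mod $\ell$ between supercuspidal representations of $G=GL_n(K)$ passes to their semisimplified Langlands parameters. We settle the excluded prime $\ell=p$: the statement remains true if and only if $n$ is prime to $2p$.

Fix an isomorphism $\overline{\mathbf Q}_p\cong\mathbf C$ and let $n\ge2$. Throughout, $\pi,\pi'$ are irreducible supercuspidal representations of $G$ with finite order central characters $\omega,\omega'$. Their Langlands parameters $\sigma,\sigma'$ are taken in the unitary normalisation, so they are representations of the Weil group $W_K$ with finite image. For a finite-dimensional representation with finite image, $r_p$ denotes the semisimplified reduction mod $p$.

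Let $f=f(\pi)$ be the number of unramified characters $\chi$ with $\chi\pi\cong\pi$, and put $e=e(\pi)=n/f$. The theory of types [BK] gives $\pi=\text{c-Ind}_{\mathfrak K}^G\lambda$. Here $\mathfrak K$ is the normaliser of a principal order of period $e$, and $\lambda$ is induced from the extended maximal simple type of $\pi$. We put
$$r_p(\pi)=\text{c-Ind}_{\mathfrak K}^G\,r_p(\lambda).$$

**Theorem 1** *Suppose that $r_p(\pi)\cong r_p(\pi')$ and that $p\nmid e(\pi)$; the latter is automatic if $p\nmid n$.*

*(a) The restrictions of $r_p(\sigma)$ and $r_p(\sigma')$ to the inertia group $I_K$ are isomorphic.*

*(b) If $n$ is odd, or if $e(\pi)=1$, then $r_p(\sigma)\cong r_p(\sigma')$.*

**Theorem 2** *Suppose that $\gcd(n,2p)>1$. For every $K$ there are $\pi,\pi'$ with $\omega=\omega'$ and $r_p(\pi)\cong r_p(\pi')$, but $r_p(\sigma)\not\cong r_p(\sigma')$. If $p\mid n$, they can be chosen so that $r_p(\sigma)|_{I_K}\not\cong r_p(\sigma')|_{I_K}$.*

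Thus Khare's theorem holds for every prime $\ell$ exactly when $\gcd(n,2p)=1$. Its inertial form holds for every $\ell$ exactly when $p\nmid n$.

**Remarks.**

1. When $\ell=p$ the reduction of $\pi$ depends on a lattice, so the hypothesis needs comment. An *induced lattice* in $\pi$ is one of the form $\text{c-Ind}_H^G\tau^\circ$. Here $H$ is any open subgroup containing the centre and compact modulo it, $\pi\cong\text{c-Ind}_H^G\tau$, and $\tau^\circ$ is a stable free $\overline{\mathbf Z}_p$-lattice in $\tau$. By Proposition 1, $r_p(\pi)\cong r_p(\pi')$ if and only if *some* induced lattices in $\pi$ and $\pi'$ have isomorphic reductions. It is also equivalent to ask that the Jacquet–Langlands transfers to a division algebra have the same $r_p$. These transfers are finite-dimensional, so this last condition involves no choice.

2. For $\ell\neq p$ much more than [Kh] is now known. Vignéras [V] constructed the semisimple correspondence mod $\ell$, and Bushnell–Henniart [BH5] gave an elementary proof of the congruence property. Helm–Moss [HM] proved the correspondence in families, and Fargues–Scholze [FS] attached semisimple parameters, compatible with reduction, for all reductive groups. All these results require $\ell\ne p$. In that case congruent supercuspidals contain the same simple character. For $\ell=p$ every simple character reduces to $1$, and congruent representations need not even have the same depth.

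3. For $\ell=p$ the closest work we know is that of Tokimoto [To], which extends a level zero result of Vignéras. For a quaternion algebra he computes reductions on both sides, and finds that in positive level they do not match under the natural mod $p$ correspondence. Gee–Geraghty [GG] and Dotto [D] use Brauer characters to compare reductions mod $p$ of types on maximal compact subgroups under the Jacquet–Langlands correspondence. Condition (iv) of Proposition 1 is in that spirit.

4. We do not treat lattices that are not induced. For even $n$ we do not determine all the individual $\pi$ for which the conclusion of (b) holds.

### 1.1 Sketch of proof

The argument is local. We attach to $\pi$ a Brauer character $B_\pi$ on the elliptic $p$-regular classes of $G$, and show that it depends only on the reduction of an induced lattice.

The theory of types expresses $B_\pi(s)$ as a weighted sum of values of a tame character $\xi$ of a field $E$ of degree $n$. The weights depend on the simple character, which reduction forgets. Evaluating at roots of unity nevertheless gives (a).

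The main point for (b) is that, for odd $n$, the weights are powers of the cardinality $Q$ of the residue field of $E$, up to a harmless sign. They therefore disappear modulo $Q-1$, and an archimedean estimate turns the resulting congruence into an equality. Class field theory then identifies the unweighted sums with traces of $\mathrm{Ind}_{E/K}\,\xi$.

The examples for Theorem 2 are representations whose Swan conductor is prime to $n$.

## 2 The proof

Let $q$ be the cardinality of the residue field of $K$, and fix a uniformiser $\varpi$. Write $K_j$ for the unramified extension of degree $j$. For a finite extension $L/K$, let $k_L$ be the residue field and $\mu_L$ the group of roots of unity of order prime to $p$. Put $\delta_{L/K}=\det\mathrm{Ind}_{L/K}1$.

Each of the congruences in Remark 1 implies $r_p(\omega)=r_p(\omega')$. Twisting $\pi,\pi'$ by finite order unramified characters with the same reduction, we may and do assume that $\omega(\varpi)=\omega'(\varpi)=1$.

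Call $s\in G$ *$p$-regular* if $s^N\in\varpi^{\mathbf Z}$ for some $N$ prime to $p$. Call it *elliptic* if $K[s]$ is a field, of any degree. Let $C_L$ be the group of $p$-regular elements of $L^\times$.

Let $s$ be elliptic and $p$-regular, with valuation $v_K(s)=a/d$ in lowest terms. Then
$$t(s)=s^d\varpi^{-a}$$
is a root of unity of order prime to $p$. The minimal polynomial of $s$ is $\prod(X^d-\varpi^at')$, where $t'$ runs over the Galois conjugates of $t(s)$. So the conjugacy class of $s$ is described by its valuation and the Galois orbit of $t(s)$.

We write $\sim$ for conjugacy in $G$. A superscript $x$ denotes fixed points under conjugation by $x$.

### 2.1 A Brauer character

Let $s$ be elliptic and $p$-regular. Fix a Haar measure on $G^s/\varpi^{\mathbf Z}$ and transport it to the centralisers of the conjugates of $s$. All volumes are taken modulo $\varpi^{\mathbf Z}$. If $\pi=\text{c-Ind}_H^G\tau$ as in Remark 1, put
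$$B_\pi(s)=\sum_x\frac{\operatorname{tr}\tau(x)}{\operatorname{vol}(H^x)},$$
where $x$ runs over the finitely many $H$-classes of elements $x\in H$ with $x\sim s$. This is the orbital integral at $s$ of $\operatorname{tr}\tau/\operatorname{vol}(H)$, extended by zero.

**Lemma 1** *The function $B_\pi$ is independent of $(H,\tau)$. If $\pi,\pi'$ have induced lattices with isomorphic reductions, then $B_\pi=B_{\pi'}$.*

**Proof.** We have $G^s\cong GL_r(L)$ with $L=K[s]$. By [BoH] and Selberg's lemma there is a torsion-free discrete cocompact subgroup $\Gamma\subset SL_r(L)$. It is cocompact in $G^s/\varpi^{\mathbf Z}$ and acts freely on $G/H$.

An induced module is a direct sum $\mathcal M=\bigoplus_{x\in G/H}\mathcal M_x$. Call a linear map $\mathcal M\to\mathcal M'$ *bounded* if its component from $gH$ to $g'H'$ vanishes for $g^{-1}g'$ outside a set that is compact modulo the centre. Maps of $G$-modules are bounded, and so are composites of bounded maps.

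For a bounded $\Gamma$-endomorphism $S$ of $\mathcal M$, put
$$\mathrm{Tr}_s(S)=\sum_{x\in\Gamma\backslash G/H}\operatorname{tr}\big((sS)_{xx}\big).$$
The term at $x=gH$ vanishes unless $g^{-1}sg$ lies in a fixed compact set. As the class of $s$ is closed, such $g$ lie in a compact subset of $G^s\backslash G$. So the sum is finite. Counting $\Gamma$-orbits of fixed points of $s$ gives
$$\mathrm{Tr}_s(1_{\mathcal M})=\operatorname{vol}(\Gamma\backslash G^s)\,B_\pi(s).$$

Let $A:\mathcal M\to\mathcal M'$ and $A':\mathcal M'\to\mathcal M$ be bounded maps commuting with $\Gamma$ and $s$. Then
$$\mathrm{Tr}_s(A'A)=\mathrm{Tr}_s(AA'),\tag{1}$$
because both sides are the same finite sum over $\Gamma\backslash(G/H\times G/H')$. Taking $A,A'$ to be inverse $G$-isomorphisms in characteristic zero proves the first assertion.

Now let $\mathcal M,\mathcal M'$ be induced lattices with isomorphic reductions. The lattices descend to the integers $\mathcal O$ of a finite extension of $\mathbf Q_p$. As they are finitely generated over $G$, we may assume that the isomorphism descends to $\mathcal O/\mathfrak m$.

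Lift the isomorphism and its inverse to bounded $\Gamma$-maps $A,A'$, by lifting one component in each $\Gamma$-orbit. Average these over the group generated by $s$, which acts with order prime to $p$, so that they commute with $s$. Then $S=1-A'A$ and $S'=1-AA'$ vanish mod $\mathfrak m$. Apply (1) to $A$ and $(1+S+\dots+S^{j-1})A'$. We obtain
$$\mathrm{Tr}_s(1_{\mathcal M})-\mathrm{Tr}_s(1_{\mathcal M'})=\mathrm{Tr}_s(S^j)-\mathrm{Tr}_s(S'^j)\in\mathfrak m^j$$
for every $j$. So the left side is zero. ∎

### 2.2 Computation by types

We recall the structure of $\pi$ from [BK, Chapters 3, 5, 6], normalised as in [BH2, §2] and [BH4]. No tameness is assumed yet.

There is a simple stratum with principal order $\mathfrak A$ and element $\beta$, such that $E_0=K[\beta]$ has ramification index $e$. In level zero, $E_0=K$. There are groups $H^1\subset J^1\subset J\subset\mathfrak K$, with $J^1\subset U^1(\mathfrak A)$, and $\lambda=\mathrm{Ind}_J^{\mathfrak K}(\kappa\otimes\rho)$. Put $m=n/[E_0:K]$, and let $E/E_0$ be unramified of degree $m$ with $E^\times\subset J$. Then $E$ has degree $n$ and residue degree $f$ over $K$. Put $Q=q^f$.

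The representation $\kappa$ extends the Heisenberg representation of $J^1$. It is trivial on $\varpi$, and $\det\kappa$ has $p$-power order.

The representation $\rho$ factors through $J/J^1\cong\mathbf Z\times GL_m(k_{E_0})$. It is the cuspidal representation attached by Green to a tamely ramified character $\xi$ of $E^\times$, and $\xi=\omega$ on $C_K$. Its trace at a $p$-regular element of $J$ vanishes unless that element is $J$-conjugate into $C_E$. For $x\in C_E$, put $m(x)=[E:E_0(x)]$. Then
$$\operatorname{tr}\rho(x)=(-1)^{m-m(x)}\,\frac{|GL_{m(x)}(k_{E_0(x)})|}{Q^{(m(x)-1)/2}(Q-1)}\sum_{x'}\xi(x').$$
The sum is over the $\mathrm{Gal}(E/E_0)$-conjugates of $x$, which are its $J$-conjugates in $C_E$. Here we use that $J^1$ is pro-$p$, so that $p$-regular classes and their centralisers lift from $J/J^1$. For the same reason,
$$\operatorname{vol}(J^x)=e\,|GL_{m(x)}(k_{E_0(x)})|\operatorname{vol}((J^1)^x).$$

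If $x\in\mathfrak K$ is elliptic and $p$-regular, then $K[x]^\times\subset\mathfrak K$, since the monomials $x^i\varpi^j$ include a uniformiser and an integral basis of $K[x]$. Two embeddings of a field that normalise $\mathfrak A$ are conjugate under $\mathfrak A^\times$ [BH1, 1.6]. Hence *an elliptic $p$-regular class of $G$ meets $\mathfrak K$ in at most one $\mathfrak K$-class.*

Combining these facts, we get
$$B_\pi(s)=c_e(s)\sum_{x\in C_E,\ x\sim s}\xi(x)\,w(x),\tag{2}$$
where
$$w(x)=(-1)^{m-m(x)}\,Q^{-(m(x)-1)/2}\,[U^1(\mathfrak A)^x:(J^1)^x]\,\operatorname{tr}\kappa(x).$$
The constant is given by $c_e(s)^{-1}=e(Q-1)\operatorname{vol}(U^1(\mathfrak A)^x)$ for any conjugate $x\in\mathfrak K$ of $s$; we take it to be $1$ if there is none. It depends on $\pi$ only through $e$. The index in $w(x)$ is an index of $\mathcal O_E$-lattices, so it is a power of $Q$.

The trace of $\kappa$ is governed by the symplectic $\mathbf F_p$-space $V=J^1/H^1$. We use the following facts ([BF, §8], [BH3, §3]). On a cyclic subgroup of $C_E/\varpi^{\mathbf Z}$, the trace is a function $\chi_V(x)=\pm|V^x|^{1/2}$. It depends only on the action of $x$ on $V$, and is multiplicative in stable orthogonal sums. The space $V$ is an orthogonal sum of pieces of two kinds:

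- a sum $Y\oplus Y'$ of stable Lagrangians, which contributes $\epsilon(x)|Y^x|$;
- an irreducible module, which contributes $-\epsilon(x)$ whenever $x$ acts non-trivially on it.

In each case $\epsilon$ is a character of order at most $2$ of the group of automorphisms induced on the piece. For the cyclic group $\mu_E$, let $\epsilon_V$ be the product of these characters. It is called $t^1_\mu(V)$ in [BH3].

**Lemma 2** *(a) There is $u\in\pm Q^{\mathbf Z}$ such that $w(x)=u\,\epsilon_V(x)$ for all $x\in\mu_E$ with $K[x]=K_f$. If $(q,f)=(3,2)$, then $w(1)$ determines the sign of $u$.*

*(b) If $n$ is odd, then $w(x)\in\pm Q^{\mathbf Z}$ for all $x\in C_E$, with a sign depending only on the valuation of $x$.*

**Proof.** Write $J^1=1+\mathfrak J^1$ and $H^1=1+\mathfrak H^1$. Then $V\cong\mathfrak J^1/\mathfrak H^1$ is a bimodule over $\mathcal O_{K_f}/\varpi=k_E$, and $C_E$ acts by bimodule automorphisms. By [BK, 3.2.12, 3.4.1] the pairing is
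$$\langle y,z\rangle=\psi(\operatorname{tr}\beta(yz-zy)),$$
where $\psi$ is an additive character of $K$. Hence $\langle ay,z\rangle=\langle y,za\rangle$ and $\langle ya,z\rangle=\langle y,az\rangle$ for $a\in k_E$.

Decompose $V=\bigoplus_{i\in\mathbf Z/f}V_i$, where $ya=a^{q^i}y$ on $V_i$. For $y\in V_i$ and $z\in V_j$ we get $\langle ay,z\rangle=\langle a^{q^{i+j}}y,z\rangle$. So $V_i\perp V_j$ unless $i+j=0$.

On $V_0$ the pairing comes, through the trace, from a $k_E$-bilinear form. This form is alternating: each $y\in V_0$ has a representative commuting with $\mu_E$, so $\langle ay,y\rangle=1$ for all $a$. For $x\in C_E$ the subspace $V_0^x$ is non-degenerate, hence of even dimension over $k_E$. Thus $\chi_{V_0}(x)\in\pm Q^{\mathbf Z}$. As $\mu_E$ acts trivially on $V_0$, this number depends only on the valuation of $x$.

(a) For such $x$ we have $m(x)=1$ and $V^x=V_0$, and the index in $w(x)$ is independent of $x$. This gives $u$. Its sign is $(-1)^{m-1+j}$, where $j$ is the number of pieces of the second kind for $\mu_E$.

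Suppose $(q,f)=(3,2)$. Each $k_E$-line in $V_1$ is irreducible over $\mathbf F_3[\mu_E]$, so $j\equiv\dim_{k_E}V_1\pmod 2$. The formula for $w$ then gives $w(1)\in3^{m-1+j}\cdot9^{\mathbf Z}$.

(b) The integers $f$, $m$, $m(x)$ and the order of $C_E/C_K$ are all odd. With $Y=\bigoplus_{0<i<f/2}V_i$ we therefore have $\operatorname{tr}\kappa(x)=\chi_{V_0}(x)|Y^x|$. Since $Y^x$ is a $k_E$-vector space, (b) follows. ∎

For a character $\chi$ of $\mathbf F_Q^\times$, put $S_\chi=\sum_{i=0}^{f-1}\chi^{q^i}$. Call $x$ *primitive* if $\mathbf F_q(x)=\mathbf F_Q$.

**Lemma 3** *Let $f\ge2$. Then $S_\chi$ is non-zero at some primitive element. Suppose that $S_\chi=cS_{\chi'}$ on the primitive elements, with $c\in\pm Q^{\mathbf Z}$. Then $\chi$ and $\chi'$ are Galois conjugate, unless $(q,f)=(3,2)$ and $c=-1$.*

**Proof.** Suppose that $S_\chi-cS_{\chi'}=\sum_\theta g(\theta)\theta$ vanishes on the primitive elements, where either $c=0$ or $\chi,\chi'$ are not conjugate. Let $k,k'$ be the sizes of the two orbits; they divide $f$. Then $g$ equals $f/k$ on the first orbit, $-cf/k'$ on the second, and $0$ elsewhere.

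Let $N$ be the value at $q$ of the $f$-th cyclotomic polynomial. The imprimitive elements lie in the subgroup of index $N$. So $g$ is invariant under translation by a group of order $N$, and its level sets have cardinality divisible by $N$.

Assume $(q,f)\ne(2,6)$. If $f=2$ then $N=q+1$. If $f\geq3$ then $N$ has a prime factor $\equiv1\pmod f$, by Zsigmondy's theorem. In both cases $N>f$. So the two orbits must form one level set, and $c=-k'/k$. As $f<Q$, this gives $c=-1$ and $k=k'$. Then $N\mid 2f$, which forces $(q,f)=(3,2)$.

If $(q,f)=(2,6)$, the imprimitive elements have order dividing $3$ or $7$. Thus $g(y)=g_1(y\bmod3)+g_2(y\bmod7)$ on the dual group $\mathbf Z/63$. The support of $g$ has at most $12$ elements, so it consists of at most four classes mod $21$. It therefore misses a class mod $7$, and $g_1$ is constant. The support is then a single class mod $7$. Being stable under doubling, it is $7\mathbf Z/63\mathbf Z$. But this set has three orbits, a contradiction. ∎

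Let $D$ be a central division algebra of degree $n$ over $K$, and let $\pi_D$ be the Jacquet–Langlands transfer of $\pi$ to $D^\times$.

**Proposition 1** *The following are equivalent, and imply $f(\pi)=f(\pi')$.*

*(i) $r_p(\pi)\cong r_p(\pi')$.*

*(ii) Some induced lattices in $\pi$ and $\pi'$ have isomorphic reductions.*

*(iii) $B_\pi=B_{\pi'}$.*

*(iv) $r_p(\pi_D)\cong r_p(\pi'_D)$.*

**Proof.** The representation $\lambda$ has a $\overline{\mathbf Z}_p$-lattice with semisimple reduction. Indeed, take a basis of any lattice adapted to a composition series of its reduction, and rescale the successive blocks by powers of an element of small positive valuation. So (i) implies (ii). Lemma 1 shows that (ii) implies (iii).

Assume (iii). For primitive $s\in\mu_E$, formula (2) and Lemma 2 give
$$B_\pi(s)=c_e(s)\,u\,S_\chi(s),\qquad\chi=\epsilon_V\,\xi|_{\mu_E}.\tag{3}$$
By Lemma 3 (trivially if $f=1$) this is non-zero for some $s$. Formula (2) for $\pi'$ then shows that $K_f=K[s]$ embeds in $E'$. So $f\mid f'$, and by symmetry $f=f'$.

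We may now take $\mathfrak K=\mathfrak K'$. At a $p$-regular $x\in\mathfrak K$, the trace of $\lambda$ is zero unless $x$ is elliptic, and then it is $\operatorname{vol}(\mathfrak K^x)B_\pi(x)$. So $\lambda$ and $\lambda'$ have the same Brauer character, which is (i).

It remains to compare (iii) and (iv); this is not used later. The function $\operatorname{tr}\lambda/\operatorname{vol}(\mathfrak K)$ is a sum of matrix coefficients of $\pi$. Its orbital integral at a regular semisimple $\gamma$ is $\operatorname{tr}\pi(\gamma)/\operatorname{vol}(G^\gamma)$ if $\gamma$ is elliptic, and zero otherwise. It therefore matches the function $(-1)^{n-1}\operatorname{tr}\pi_D/\operatorname{vol}(D^\times)$.

Functions that match at regular semisimple classes also match at all semisimple classes, up to a non-zero constant depending only on the class and the measures [Ko, Proposition 2]. So $B_\pi(s)$ is a non-zero multiple, independent of $\pi$, of the trace of $\pi_D$ at the corresponding class. Every $p$-regular class of $D^\times$ arises in this way. Hence (iii) and (iv) are equivalent. ∎

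### 2.3 The restriction to inertia

For the rest of Section 2 we assume the hypotheses of Theorem 1. Thus $B_\pi=B_{\pi'}$, $f=f'$ and $e=e'$, and both $E$ and $E'$ are tamely ramified. We embed them in $\overline K$ and write $\mu=\mu_{K_f}$ and $\Delta=\mathrm{Gal}(K_f/K)$.

We use the essentially tame correspondence of Bushnell and Henniart ([BH2], [BH3]; the explicit values are collected in [Ta]). It states that $\sigma\cong\mathrm{Ind}_{E/K}(\xi_w\,\xi\,\nu)$, where $\xi_w$ has $p$-power order and $\nu$ is tamely ramified. The character $\nu$ is the inverse of their rectifier, and satisfies
$$\nu|_{K^\times}=\delta_{E/K},\qquad\nu|_\mu=\epsilon_V\,\delta_{E/K_f}|_\mu,\qquad\nu^2=1\ \text{ if $e$ is odd}.\tag{4}$$
In particular $r_p(\sigma)=r_p(\mathrm{Ind}_{E/K}\,\xi\nu)$. The character $\delta_{E/K_f}|_\mu$ is trivial for odd $e$ and of order $2$ for even $e$.

By (3) and Lemma 3, the characters $\chi$ and $\chi'$ are $\Delta$-conjugate. For $f=1$ this just says $\omega=\omega'$ on $\mu_K$. The exception in Lemma 3 does not occur: (2) at $s=1$ gives $w(1)=w'(1)$, so that $u'/u>0$ when $(q,f)=(3,2)$.

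By (4), $\xi\nu|_\mu$ and $\xi'\nu'|_\mu$ are then $\Delta$-conjugate. The subgroup $I_E\subset I_K$ and the reciprocity map $I_E\to\mu$ depend only on $e$ and $f$. Mackey's formula now gives Theorem 1(a).

If $e=1$, then $E=E'=K_f$, and $\xi\nu$ and $\xi'\nu'$ also agree at $\varpi$. This gives (b) in that case.

### 2.4 Odd degree

Assume now that $n$ is odd. The group $C_E/C_K$ has odd order $e(Q-1)/(q-1)$. Hence $\epsilon_V=1$, so $\xi|_\mu$ and $\xi'|_\mu$ are $\Delta$-conjugate. For the same reason, (4) forces $\nu=\delta_{E/K}\circ N_{E/K}$.

The character $\delta_{E/K}$ depends only on $e$. Indeed, the embeddings of $E$ form $f$ copies of $\mathbf Z/e$. Inertia acts on them by translations, and arithmetic Frobenius permutes them cyclically by affine maps of slope $q$. So $\delta_{E/K}$ is unramified, and its value at Frobenius is the Jacobi symbol $(q/e)$.

It therefore suffices to prove that $\mathrm{Ind}_{E/K}\,\xi\cong\mathrm{Ind}_{E'/K}\,\xi'$. Put
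$$X(s)=\sum_{x\in C_E,\ x\sim s}\xi(x),$$
and define $X'$ likewise. The next lemma removes the weights from (2).

**Lemma 4** *We have $X=X'$.*

**Proof.** We first note:

$(*)$ If $x\in C_E$ and $x'\in C_{E'}$ are conjugate in $G$, then $\xi(x)/\xi'(x')$ has odd order.

This holds because $x^N=x'^N\in C_K$ for some odd $N$, and $\xi=\xi'$ on $C_K$.

Fix a valuation $a/d$, in lowest terms, with $d\mid e$. Let $\mu[d]$ be the $d$-torsion of $\mu$, and let $b$ be the order of the group $\mu^d$ of $d$-th powers. Thus $b\,|\mu[d]|=Q-1$. The map $x\mapsto t(x)$ takes the elements of $C_E$ of valuation $a/d$ onto a coset $T$ of $\mu^d$. Its fibres are cosets of $\mu[d]$.

If $\xi$ is non-trivial on $\mu[d]$, so is $\xi'$, and both $X$ and $X'$ vanish at this valuation. Otherwise $\xi(x)=\phi(t(x))$ for a function $\phi$ on $T$. It satisfies $\phi(ty)=\phi(t)\phi_0(y)$ for a character $\phi_0$ of $\mu^d$. We have similar objects $T',\phi',\phi_0'$, and $\phi_0'$ is $\Delta$-conjugate to $\phi_0$.

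Multiply all the weights by one large power of $Q$, and let $W(t)$ be the average of $|w|$ over the fibre above $t$. By Lemma 2(b), this is an average of $|\mu[d]|$ positive integers congruent to $1$ mod $Q-1$. So $W(t)$ is a positive integer congruent to $1$ mod $b$. By (2) there is a sign $c$ such that, for every $\Delta$-orbit $O\subset\mu$,
$$\sum_{t\in O\cap T}\phi(t)W(t)=c\sum_{t\in O\cap T'}\phi'(t)W'(t).\tag{5}$$
We must prove the same identity with $W$, $W'$ and $c$ replaced by $1$.

Let $\Delta_1$ be the stabiliser of $T$, let $\Delta_0\subset\Delta_1$ be the stabiliser of $\phi_0$, and put $k=[\Delta_1:\Delta_0]$. For $\gamma\in\Delta_0$, the ratio $\phi(\gamma t)/\phi(t)=\phi_0(\gamma t/t)$ is independent of $t\in T$ and defines a character of $\Delta_0$. If this character is non-trivial, $X$ vanishes at our valuation.

If both $X$ and $X'$ vanish there we are done, so by symmetry we assume that this character is trivial. For $t\in T$, put $h(t)=|\Delta_1t|$. The unweighted sum over the orbit of $t$ is then $h(t)F(t)$, where
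$$F=\frac1k\sum_{\gamma\in\Delta_1/\Delta_0}\phi\circ\gamma .$$
The $k$ summands transform by distinct characters of $\mu^d$. Hence $\sum_T|F|^2=b/k$ under every complex embedding of $\overline{\mathbf Q}$.

If $T'$ is $\Delta$-conjugate to $T$, we change the embedding of $E'$ so that $T'=T$. As $\phi_0'$ has the same kernel and stabiliser as $\phi_0$, the function $\phi'$ is also $\Delta_0$-invariant, and we define $F'$ in the same way. If $T'$ is not conjugate to $T$, we put $F'=0$ on $T$.

*The case $k=1$.* For $O=\Delta t$ with $t\in T$, the left side of (5) is a positive multiple of $\phi(t)$. So we are in the case $T'=T$, and the right side is a real multiple of $\phi'(t)$. By $(*)$ we get $\phi=\phi'$, as required.

*The case $k>1$.* Here $k\ge3$, since $k$ divides $f$. We claim that $F=cF'$.

By (5) and the congruences for $W$ and $W'$, the number $h(t)(F-cF')(t)/b$ is an algebraic integer for each $t\in T$. Suppose that it is non-zero for some $t$, and choose a complex embedding under which its absolute value is at least $1$. As $F-cF'$ is constant on $\Delta_1t$, we obtain
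$$h(t)\Big(\frac b{h(t)}\Big)^2\le\sum_T|F-cF'|^2\le\frac{4b}k.$$
Thus $bk\le4h(t)$.

Let $r$ be the order of $\phi_0$. Each $\Delta_0$-orbit in $T$ lies in a coset of $\ker\phi_0$, so $h(t)\le kb/r$. Hence $r\le4$. But a character of order at most $4$ has at most two conjugates, whereas $k\geq 3$. This proves the claim.

Since $F\ne0$, we are again in the case $T'=T$. By linear independence of characters, $\phi=c\,\phi'\circ\gamma$ for some $\gamma\in\Delta_1$. Then $(*)$ gives $c=1$, so $F=F'$. ∎

**Lemma 5** *The equality $X=X'$ implies $\mathrm{Ind}_{E/K}\,\xi\cong\mathrm{Ind}_{E'/K}\,\xi'$.*

**Proof.** Both representations have finite image, and their characters vanish outside $W_{K_f}$. So it suffices to compare traces at an element $\gamma\in W_{K_f}$ whose image in $K_f^\times$ has valuation $j\ge1$.

Put $L=K_{fj}$, and write $N:\mu_L\to\mu$ for the norm. Then $\gamma\in W_L$, and its image in $L^\times/U^1_L$ is $\varpi y$ for some $y\in\mu_L$. Write $E=K_f(\varpi_E)$ with $\varpi_E^e=\varpi z$ and $z\in\mu$.

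The element $\gamma$ fixes a unique totally tamely ramified extension $L'/L$ of degree $e$. Its image in $L'^\times/U^1_{L'}$ is represented by a uniformiser $v\in C_{L'}$ of norm $\varpi y$. As $e$ is odd, $v^e=\varpi y$. Hence the $L$-isomorphisms $L'\to EL$ correspond to the elements $\varpi_Ex$ with $x\in\mu_L$ and $zx^e=y$.

The restriction of $\mathrm{Ind}_{E/K_f}\xi$ to $W_L$ is $\mathrm{Ind}_{EL/L}(\xi\circ N_{EL/E})$. Therefore
$$\operatorname{tr}\mathrm{Ind}_{E/K_f}\xi\,(\gamma)=\sum_{x\in\mu_L,\ zx^e=y}\xi(\varpi_E^j\,Nx).\tag{6}$$

Write $j=ga$ and $e=gd$ with $g=\gcd(j,e)$. For $x_0\in\mu$ we have $t(\varpi_E^jx_0)=z^ax_0^d$. Let $z$ vary as well, and consider the homomorphisms
$$A:\mu\times\mu_L\to\mu_L,\quad(z,x)\mapsto zx^e,\qquad\quad A_0:\mu\times\mu\to\mu,\quad(z,x_0)\mapsto z^ax_0^d.$$
Their kernels are $\{(x^{-e},x):x^e\in\mu\}$ and $\{(c^{-d},c^a):c\in\mu\}$. We claim that $1\times N$ maps $\ker A$ onto $\ker A_0$.

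It is enough to check this on $r$-primary parts, for each prime $r\mid Q-1$. On these parts we have two facts:

- $Nx=x^j$ whenever $x^e\in\mu$;
- every $c\in\mu$ has a $g$-th root in $\mu_L$.

Both are clear if $r\nmid e$. If $r\mid e$, then $r$ is odd. Put $i=v_r(Q-1)+v_r(j)$. The binomial theorem gives $(Q^j-1)/(Q-1)\equiv j\pmod{r^i}$ and $v_r(Q^j-1)=i$, and both facts follow. Now $(x^{-e},x)$ maps to $(c^{-d},c^a)$ with $c=x^g$. This $c$ lies in $\mu$ because $c^d$ and $c^a$ do, and every $c$ occurs. The claim is proved.

If $y\notin\operatorname{im}A$, then (6) vanishes for every $E$. Otherwise, by the claim, $1\times N$ maps $A^{-1}(y)$ onto a fibre $A_0^{-1}(t_y)$, and all fibres of this map have the same size $n_y$. As the map preserves $z$, the sum (6) equals $n_y\sum\xi(x)$, taken over those $x\in C_E$ of valuation $j/e$ with $t(x)=t_y$. Neither $n_y$ nor $t_y$ depends on $(E,\xi)$.

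Summing over the $f$ conjugates of $(E,\xi)$, we find
$$\operatorname{tr}\mathrm{Ind}_{E/K}\xi\,(\gamma)=n_y\,|\mathrm{Stab}_\Delta(t_y)|\,X(s),$$
where $s$ has valuation $j/e$ and $t(s)=t_y$. The same formula holds for $(E',\xi')$. ∎

Lemmas 4 and 5 complete the proof of Theorem 1.

## 3 The counterexamples

We now prove Theorem 2. Fix an additive character $\psi$ of $K$ that is trivial on $\varpi\mathcal O_K$ but not on $\mathcal O_K$. The *level* of a multiplicative character is its Swan conductor.

### 3.1 The case $n$ even, $p\nmid n$

Let $E=K(\varpi_E)$ with $\varpi_E^n=\varpi$, and let $\mathfrak A$ be the minimal hereditary order normalised by $E^\times$. Put $\delta=\delta_{E/K}$; it has order $2$ on $\mu_K$.

For $a\in\mu_K$ put $\alpha=a\varpi_E^{-1}$. Define a character $\Lambda_a$ of $E^\times U^1(\mathfrak A)$ by
$$\Lambda_a(\varpi_E)=1,\qquad\Lambda_a|_{\mu_K}=\delta|_{\mu_K},\qquad\Lambda_a(1+y)=\psi(\operatorname{tr}\alpha y)\quad\text{for }1+y\in U^1(\mathfrak A).$$
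It induces a supercuspidal representation $\pi_a$ of Swan conductor $1$. Neither the central character of $\pi_a$ nor $r_p(\Lambda_a)$ depends on $a$. So $r_p(\pi_a)$ is independent of $a$.

By [BH2], $\sigma_a=\mathrm{Ind}_{E/K}\theta_a$, where $\theta_a=\Lambda_a$ on $U_E^1$. Comparing determinants gives $\theta_a|_{\mu_K}=1$. The local constants are
$$\varepsilon(\pi_a,\tfrac12,\psi)=\Lambda_a(\alpha)^{-1}\psi(\operatorname{tr}\alpha),\qquad\varepsilon(\sigma_a,\tfrac12,\psi)=\lambda_{E/K}(\psi)\,\theta_a(\alpha)^{-1}\psi(\operatorname{tr}\alpha),$$
where $\lambda_{E/K}(\psi)$ is the Langlands constant; see [BH6, §2] for the first formula. They are equal, so $\theta_a(\varpi_E)=\delta(a)/\lambda_{E/K}(\psi)$.

Thus $r_p(\sigma_a)=r_p(\chi_a\otimes\mathrm{Ind}_{E/K}1)$ with $\chi_a$ unramified. If $a$ is a non-square, $\chi_a/\chi_1$ has order $2$. Take a Frobenius element of $W_E$ and raise it to a large power of the odd prime $p$. At this element the Brauer characters of $r_p(\sigma_a)$ and $r_p(\sigma_1)$ are non-zero and opposite. Hence $r_p(\sigma_a)\not\cong r_p(\sigma_1)$.

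### 3.2 The case $p\mid n$

Fix a tamely ramified character $\omega_0$ of $K^\times$ that is faithful on $\mu_K$ and trivial on $\varpi$.

**Lemma 6** *Let $M$ be odd and prime to $n$. Suppose that $\sigma,\sigma'$ have Swan conductor $M$, and that $\omega=\omega'=\omega_0$ on $C_K$. Then $r_p(\pi)\cong r_p(\chi\pi')$ for some unramified $\chi$ with $\chi^n=1$.*

**Proof.** The representation $\pi$ has depth $M/n$, so it is of the kind studied by Carayol [C]. Namely, $E=E_0$ is totally ramified of degree $n$, and $J^1=H^1=U_E^1U^{(M+1)/2}(\mathfrak A)$.

Let $x\in C_E$ have valuation $a/d$ in lowest terms. Then $K[x]$ is totally ramified of degree $d$, and $\mathfrak A^x$ is a minimal hereditary order in $M_{n/d}(K[x])$. Hence $w(x)=q^{(n/d-1)(M-1)/2}$. The conjugates of $x$ in $C_E$ are its multiples by $\mu_K[d]$. As $\omega_0$ is faithful on $\mu_K$, formula (2) shows that $B_\pi(x)=0$ unless $\gcd(d,q-1)=1$.

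Let $n_0$ be the largest divisor of $n$ prime to $p(q-1)$. Then $E$ contains a unique $n_0$-th root $\varpi_0$ of $\varpi$, and $B_\pi$ is supported on the classes of the elements $\zeta\varpi_0^i$ with $\zeta\in\mu_K$. Its value there is $\omega_0(\zeta)\xi(\varpi_0)^i$, times a factor that is the same for $\pi'$.

The number $\xi(\varpi_0)$ is an $n_0$-th root of unity. Twisting by $\chi$ multiplies it by $\chi(\varpi)^{n/n_0}$, which can be any $n_0$-th root of unity. So $B_\pi=B_{\chi\pi'}$ for some $\chi$, and Proposition 1 applies. ∎

Write $n=p^rn'$ with $p\nmid n'$, and put $T=K(\varpi_T)$ with $\varpi_T^{n'}=\varpi$. We shall construct irreducible $\sigma,\sigma'$ as in Lemma 6 such that:

1. $\det\sigma$ and $\det\sigma'$ agree with $\omega_0$ on $\varpi$ and on all roots of unity of $K$;
2. $r_p(\sigma)|_{I_T}$ is isotypic, but $r_p(\sigma')|_{I_T}$ is not.

This suffices. By 1, the characters $\omega/\omega_0$ and $\omega'/\omega_0$ factor through a free $\mathbf Z_p$-module. They are therefore $n$-th powers of characters of $p$-power order that are trivial on $\varpi$. Twisting by the inverses of these changes no reduction, and achieves $\omega=\omega'=\omega_0$. The further twist in Lemma 6 preserves both this equality and property 2.

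*A construction.* Let $E/K$ be totally ramified of degree $n$, and put $s_E=\mathrm{Sw}(\mathrm{Ind}_{E/K}1)$. Let $l>v_E(p)$ be an integer beyond the last break of the Herbrand function, so that $\varphi_{E/K}(l)=(l+s_E)/n$. As $U_E^l$ contains no non-trivial root of unity, there is a character $\theta$ of $E^\times$ of level $l$ such that $\mathrm{Ind}_{E/K}\theta$ satisfies 1.

This representation has Swan conductor $M=l+s_E$. Each irreducible constituent contains $\theta$ on $W_E$, so has slope at least $\varphi_{E/K}(l)=M/n$. Hence all slopes equal $M/n$. If $M$ is prime to $n$, the integrality of conductors shows that $\mathrm{Ind}_{E/K}\theta$ is irreducible.

*The representation $\sigma$.* Apply the construction to a field $E$ obtained from $T$ by a tower of $r$ ramified cyclic extensions of degree $p$. The group $I_T$ is normal in $W_K$, and acts on $W_K/W_E$ through a $p$-group. So an element $\gamma$ of a prime-to-$p$ complement of wild inertia in $I_T$ acts diagonally on $\sigma$. Its eigenvalues are $\theta(g^{-1}\gamma g)$ with $g\in I_K$. These are congruent mod $p$, because tame inertia is abelian. Thus $r_p(\sigma)|_{I_T}$ is isotypic.

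For $\sigma'$ it is enough to have $\sigma'=\mathrm{Ind}_{T/K}\rho'$, where the projective image of $I_T$ under $\rho'$ is not a $p$-group. Some element of order prime to $p$ then has two distinct eigenvalues, and these remain distinct mod $p$.

*The case $p^r>2$.* Let $E'=T(y)$, where $y$ is a root of $P(Y)=Y^{p^r}+\varpi_TY+\varpi_T$. The Newton polygon of $P(y+Y)/Y$ shows that the differences of the roots have $T$-valuation $1/(p^r-1)$. So $I_T$ does not act on the roots through a $p$-group. Apply the construction to $E$ and $E'$ with the same large odd $M$ prime to $n$. This gives $\sigma$ and $\sigma'$.

*The case $p^r=2$.* Put $e_T=v_T(2)$ and $M=6e_T-1$. As $n\mid2e_T$, the integer $M$ is prime to $6n$. For $\sigma$, take $E=T(y)$ with $y^2+\varpi_Ty+\varpi_T=0$. The only break of $E/T$ is $1$, so $s_E=1$, and $l=M-1>v_E(2)$ is allowed.

For $\sigma'$, let $\alpha=(\sqrt{\varpi_T})^{-M}$. It defines a ramified simple stratum of level $M$ in $M_2(T)$. Since $\operatorname{tr}\alpha=0$, the associated character of $U^{(M+1)/2}$ is trivial on scalars. It therefore extends to $T[\alpha]^\times U^{(M+1)/2}$ with any prescribed tame restriction to $T^\times$. Choose this restriction to extend $\omega_0$.

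Compact induction gives a supercuspidal representation of $GL_2(T)$. Its parameter $\rho'$ has Swan conductor $M$ and tame determinant. Then $\sigma'=\mathrm{Ind}_{T/K}\rho'$ has determinant $\omega_0$ and the single slope $M/n$, so it is irreducible.

Suppose that the projective image of $I_T$ under $\rho'$ is a $2$-group. As $M$ is odd, $\rho'|_{I_T}$ is irreducible, and as its image is nilpotent, it is monomial. So over some finite unramified extension $T'/T$, the representation $\rho'$ becomes $\mathrm{Ind}_{L/T'}\theta'$ with $L/T'$ ramified quadratic.

Let $l'$ be the level of $\theta'$, and $b$ that of $\delta_{L/T'}$. Then $M=l'+b$. Tameness of the determinant gives $\theta'=\delta_{L/T'}$ on $U^1_{T'}$, so $l'\ge2b$. There are two possibilities.

- If $l'$ is even, then $U_L^{l'}=U_{T'}^{l'/2}U_L^{l'+1}$. This forces $l'=2b$, so $M=3b$.
- If $l'$ is odd, then $b$ is even. The only even break of a ramified quadratic extension is $2e_T$, so $M\ge3b=6e_T$.

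Both contradict $M=6e_T-1$. So $\sigma'$ has property 2, and Theorem 2 is proved.

## 4 Acknowledgements

Several ideas above are borrowed. The trace in Lemma 1 is modelled on Atiyah's $\Gamma$-trace. The decomposition of $V$ under $\mu_E$ comes from Bushnell–Henniart [BH3], and was refined by Tam. Lemma 3 is a variant, allowing an unknown scalar, of independence results of Henniart and of Silberger–Zink for characters on primitive elements. The last example in Section 3 was suggested by Kutzko's description of the exceptional representations of $GL_2$.
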